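\documentclass[a4paper,11pt]{article}

\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.6em,itemsep=0.15em,topsep=0.25em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\df}{def}

\title{Stability in the clique bound for critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-critical graph with $n>k\ge4$ vertices has at most $n-k+3$ cliques of size $k-1$ (Gao and Ma), and only the join of $K_{k-3}$ with an odd cycle attains this bound (Wang). We prove a stability theorem that applies at every distance from the bound. If the graph has $n-s$ such cliques, then it arises from a graph with at most $(s+1)^{5k}$ vertices by attaching at most $(s+1)^{5k}$ internally disjoint strips, which are chains of $(k-1)$-cliques that change one vertex at a time. Conversely, a graph built in this way from $p$ vertices has at least $n-p$ such cliques. For fixed $k$, this characterizes the $k$-critical graphs with $n-O(1)$ cliques of size $k-1$. Every strip occurs, and the exponent $5k$ cannot be replaced by a number less than $2$. It follows that these graphs have $(k-2)n+O(1)$ edges and, for large $n$, minimum degree at most $2k-4$, which is best possible.
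\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs here are finite and simple. A graph of chromatic number $k$ is called \emph{$k$-critical} when all its proper subgraphs can be colored with $k-1$ colors. We denote by $t_r(G)$ the number of $r$-cliques of $G$, and by $H_1\vee H_2$ the join of two disjoint graphs. A conjecture of Gallai (see~\cite{JensenToft}) asserted that a $k$-critical graph on $n$ vertices has at most $n$ cliques of size $k-1$.

The conjecture was confirmed by Stiebitz~\cite{Stiebitz} for $k=4$ and by Abbott and Zhou~\cite{AbbottZhou} in general. Abbott and Zhou also showed that a $4$-critical graph other than an odd wheel has at most $n-2$ triangles, and they proposed the bound $n-k+3$ for all noncomplete $k$-critical graphs. After partial results of Su~\cite{Su} and of K\'ezdy and Snevily~\cite{KezdySnevily}, this bound was established by Gao and Ma~\cite{GaoMa}. The equality case was settled recently by Wang~\cite{Wang}. For triangles in planar $4$-critical graphs, see Koester~\cite{Koester} and Zhou~\cite{Zhou}.

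\begin{theorem}[Gao and Ma~\cite{GaoMa}; Wang~\cite{Wang}]\label{thm:known}
Every $k$-critical graph $G$ with $n>k\ge4$ vertices satisfies $t_{k-1}(G)\le n-k+3$. Equality holds exactly when $n-k+3$ is odd and $G\cong K_{k-3}\vee C_{n-k+3}$.
\end{theorem}

Theorem~\ref{thm:known} gives no information about the structure of a graph that misses the bound. We consider the corresponding stability problem.

\begin{problem}\label{prob:stability}
Given $k\ge4$ and $s$, describe the $n$-vertex $k$-critical graphs with at least $n-s$ cliques of size $k-1$.
\end{problem}

The answer uses the following graphs, with $k$ understood throughout. Let $Q_0,\dots,Q_m$, where $m\ge1$, be sets of size $k-1$. Suppose that each $Q_i$ with $i\ge1$ is obtained from $Q_{i-1}$ by exchanging one vertex for a vertex that has not appeared before, and that the vertex entering at one step never leaves at the next. The union of the complete graphs on these sets is a \emph{strip}. Its \emph{ends} are $Q_0$ and $Q_m$, and its vertices outside $Q_0\cup Q_m$ are \emph{interior}. The join of $K_{k-3}$ with a long path is a strip, and so is the $(k-2)$th power of a long path.

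Define $\core(G)$ to be the least $p$ such that $G$ is the union of a graph $H$ with at most $p$ vertices and at most $p$ strips, where the ends of each strip are cliques of $H$, and an interior vertex of a strip lies neither in $H$ nor in another strip. For $k=3$ strips are paths, and this definition would describe subdivisions of small graphs. Our main theorem solves Problem~\ref{prob:stability} up to a polynomial loss in $s$.

\begin{theorem}\label{thm:main}
Let $G$ be a $k$-critical graph with $n>k\ge4$ vertices, and let $s=n-t_{k-1}(G)$. Then
\[
 s\le\core(G)\le(s+1)^{5k}.
\]
\end{theorem}

For fixed $k$, therefore, the graphs in a class of $k$-critical graphs have $n-O(1)$ cliques of size $k-1$ if and only if they have bounded core. In particular, such graphs have bounded pathwidth. The next theorem shows that the strips cannot be restricted further, and that the upper bound cannot be made linear in $s$.

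\begin{theorem}\label{thm:examples}
Let $k\ge4$.
\begin{enumerate}
\item Every strip $P$ is a subgraph of a $k$-critical graph $G$ that has fewer than $4k$ further vertices and no further edges at the interior vertices of $P$. In particular, $\core(G)\le6k$.
\item For every odd $m\ge5$ there is a $k$-critical graph $G$ with $|V(G)|-t_{k-1}(G)\le5m+k-4$ and $\core(G)\ge m^2$.
\end{enumerate}
\end{theorem}

Thus the best exponent in Theorem~\ref{thm:main} lies between $2$ and $5k$. We have not determined it, and we do not know whether $\core(G)=O_k(s^2)$. The two theorems do locate exactly the minimum degree at which $n-O(1)$ cliques cease to be possible.

\begin{corollary}\label{cor:degree}
Under the hypotheses of Theorem~\ref{thm:main}, the number of edges of $G$ differs from $(k-2)n$ by at most $(s+1)^{10k}$. If $G$ has minimum degree at least $2k-3$, then
\[
 t_{k-1}(G)\le n+1-(n/2)^{1/(10k)}.
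\]
On the other hand, for each $k\ge4$ there are arbitrarily large $k$-critical graphs with minimum degree $2k-4$ and $n-O_k(1)$ cliques of size $k-1$.
\end{corollary}

Like the proofs in~\cite{Stiebitz,AbbottZhou,KezdySnevily,GaoMa,Wang}, ours combines linear algebra with colorings of edge-deleted subgraphs. We study the space of vertex weightings that give all $(k-1)$-cliques the same weight. The new observation is that such a weighting of the neighborhood of a vertex extends to the whole graph. This gives another proof of Theorem~\ref{thm:known}. It also provides polynomials of degree less than $5k$ that distinguish vertices at which the graph does not look like a $(k-2)$-tree, and we count these vertices by a dimension argument in the style of Frankl and Wilson~\cite{FranklWilson}.

\section{Preliminaries}\label{sec:prelim}

We need one structural result from the literature, quoted as in~\cite[Section~2]{GaoMa}.

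\begin{lemma}[Stiebitz~\cite{Stiebitz}]\label{lem:join}
For $k\ge4$ and $\ell\ge3$, a $k$-critical graph that contains $K_{k-3}\vee C_\ell$ as a subgraph is isomorphic to it, and $\ell$ is then odd.
\end{lemma}

For the rest of this section, $G$ is a $k$-critical graph with $n>k\ge4$ vertices that is not of the form $K_{k-3}\vee C_\ell$. Put $q=k-1$. We assume that the family $\cK$ of all $q$-cliques of $G$ is nonempty, and put $s=n-|\cK|$. Recall that $G$ has minimum degree at least $q$ and contains no $K_k$.

We write $N(x)$ for the neighborhood of $x$, $N[x]=N(x)\cup\{x\}$, and $a_+=\max\{a,0\}$. The indicator vector of a set $S$ is $\one_S$, the all-ones vector is $\one$, and $w(S)=\sum_{v\in S}w(v)$. For $\cA\subseteq\cK$, let $S_\cA$ be the union of its members, let $\cA_x=\{Q\in\cA:x\in Q\}$, and let $\df(\cA)=|S_\cA|-|\cA|$.

For every edge $e=xy$, fix a $q$-coloring of $G-e$. It gives $x$ and $y$ the same color. Let $C_e$ be this color class and let $w_e=\one_{C_e}$. Then $e$ is the only edge of $G$ inside $C_e$. A $q$-clique that does not contain $e$ receives all $q$ colors. Hence, as noted in~\cite{GaoMa}, every $Q\in\cK$ satisfies
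\begin{equation}\label{eq:class}
 w_e(Q)=\begin{cases}2&\text{if }e\subseteq Q,\\1&\text{otherwise.}\end{cases}
\end{equation}
Part (a) of the next lemma and its proof are due to Wang~\cite{Wang}. Part (b) is the extension property.

\begin{lemma}\label{lem:extend}
\leavevmode
\begin{enumerate}
\item The vectors $\one_Q$ with $Q\in\cK$ are linearly independent over $\QQ$.
\item Let $\cA\subseteq\cK$, $x\in V(G)$, $b\in\QQ^{N(x)}$ and $\beta\in\QQ$. Suppose that $b(Q\setminus\{x\})=\beta$ for all $Q\in\cA_x$. Then
\[
 w=\sum_{y\in N(x)}b(y)\,w_{xy}-\beta\one_{\{x\}}
\]
has the same sum on all members of $\cA$, agrees with $b$ on $N(x)$, and has $w(x)=b(N(x))-\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\sum_Qa_Q\one_Q=0$. Taking inner products with $\one$ and with $w_e$ gives $\sum_Qa_Q=0$ and then $\sum_{Q\supseteq e}a_Q=0$ for each edge $e$. Hence $\sum_{Q\ni x}a_Q\one_Q=0$ for each vertex $x$. Applying this restriction in turn at all vertices of a clique $Q$ leaves $a_Q=0$.

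(b) By \eqref{eq:class}, $w(Q)=b(N(x))$ for every $Q\in\cA$, whether or not $x\in Q$. The other statements follow from $C_{xy}\cap N[x]=\{x,y\}$.
\end{proof}

For nonempty $\cA\subseteq\cK$, let $W(\cA)$ be the space of vectors in $\QQ^{S_\cA}$ that have the same sum on all members of $\cA$. Let $W$ be the space of vectors in $\QQ^{V(G)}$ that have the same sum on all members of $\cK$. Lemma~\ref{lem:extend}(a) gives
\[
 \dim W(\cA)=\df(\cA)+1,\qquad \dim W=s+1.
\]
Call $\cA$ \emph{linked} if it is connected under the relation of sharing $q-1$ vertices. The \emph{components} of a family are its maximal linked subfamilies. The inequality in the following lemma is contained in Wang's local bound~\cite[Theorem~1.3]{Wang}, whose proof also ends by finding a join. We prove it together with the equality case.

\begin{lemma}\label{lem:linked}
Every nonempty $\cA\subseteq\cK$ satisfies $\df(\cA)\ge q-1$, with equality if and only if $\cA$ is linked.
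\end{lemma}

\begin{proof}
A linked family can be listed so that each clique after the first brings at most one new vertex, and so it has $\df(\cA)\le q-1$. It therefore suffices to show that $\df(\cA)\le q-1$ forces $\cA$ to be linked and $\df(\cA)=q-1$. We use induction on $|\cA|$, the case $|\cA|=1$ being clear. Let $|\cA|\ge2$ and $\df(\cA)\le q-1$, and let $D$ be the intersection of all members of $\cA$.

Take $x\in S_\cA\setminus D$ and put $S=S_{\cA_x}$. By induction, $\df(\cA_x)\ge q-1$. If $|S|=q+1$, it follows that $\cA_x$ consists of exactly two cliques, and it is linked.

Suppose that $|S|\ne q+1$. We claim that restriction maps $W(\cA)$ onto $W(\cA_x)$. By Lemma~\ref{lem:extend}(b), every vector of $W(\cA_x)$ agrees on $S\setminus\{x\}$ with a vector of $W(\cA)$. The same lemma, with $b=\one_{S\setminus\{x\}}$ and $\beta=q-1$, gives a vector $w$ such that $w-\one$ restricts to $(|S|-q-1)\one_{\{x\}}$ on $S$. This proves the claim. Comparing dimensions gives $\df(\cA)=\df(\cA_x)=q-1$, and again $\cA_x$ is linked, by induction.

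Thus the supports of distinct components of $\cA$ meet only in $D$. If there were $c\ge2$ components, then $|D|\le q-2$, and induction would give
\[
 \df(\cA)=|D|+c(q-1-|D|)>q-1.
\]
So $\cA$ is linked.

Finally, suppose that $\df(\cA)\le q-2$. By the argument above, each vertex of $S_\cA\setminus D$ lies in exactly two members of $\cA$. Hence $|\cA|\ge3$ and $r=q-|D|\ge2$. Double counting gives $r|\cA|/2=|S_\cA|-|D|\le|\cA|+r-2$, that is, $(r-2)(|\cA|-2)\le0$. So $r=2$, and the pairs $Q\setminus D$ with $Q\in\cA$ form a $2$-regular graph. A cycle of this graph, together with $D$, contradicts Lemma~\ref{lem:join}.
\end{proof}

Applied to $\cK$, the lemma gives $s\ge q-1=k-2$, and this recovers the bound and the uniqueness in Theorem~\ref{thm:known}.

A \emph{piece} $T$ is the union of the complete graphs on the members of a component of $\cK$. We call these members the \emph{cliques of $T$}. List them so that each one after the first shares $q-1$ vertices with an earlier one, chosen as its parent. This defines a tree $\tau_T$ on the cliques of $T$. By Lemma~\ref{lem:linked}, each clique after the first brings exactly one new vertex. So $T$ is a $(k-2)$-tree with $|V(T)|-q+1$ cliques, and induction along the list gives the following facts.
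\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item The cliques of $T$ containing a given vertex form a subtree of $\tau_T$.
\item The graph $T$ has a $q$-coloring, unique up to renaming the colors. We fix one for each piece.
\item Any two color classes induce a tree in $T$, and each clique of $T$ contains exactly one edge of this tree.
\end{enumerate}

An edge of $G$ is \emph{loose} if it lies in no $q$-clique. A vertex is \emph{regular} if it lies in exactly one piece and on no loose edge, and is \emph{singular} otherwise. All edges at a regular vertex belong to its piece. In particular, a vertex of degree $q-1$ in a piece is singular. Let $X$ be the set of singular vertices. Let $X_0$ consist of those $x\in X$ that lie on no loose edge and have $N[x]\ne V(G)$. Each vertex of $X_0$ lies in at least two pieces.

For $x\in X_0$, let $W_x$ be the space of all $b\in\QQ^{N(x)}$ for which $b(Q\setminus\{x\})$ has a common value $\beta(b)$ for all $Q\in\cK_x$. If $T$ is a piece containing $x$, and $j$ is a color other than that of $x$, let $N_{T,j}(x)$ be the set of neighbors of $x$ in $T$ with color $j$. Two cliques that are adjacent in $\tau_T$ differ by exchanging two vertices of the same color. So (T1) shows that
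\begin{equation}\label{eq:constant}
 \text{every $b\in W_x$ is constant on each set $N_{T,j}(x)$.}
\end{equation}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item $|X\setminus X_0|\le2(s+1)^2$.
\item $\dim W_x\ge q$ for every $x\in X_0$.
\item Each piece contains at most $q(s+1)$ vertices of $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $e$ is loose, then $w_e\in W$. The quadratic form $w\mapsto w(x)w(y)$ of a loose edge $xy$ takes the value $1$ at $w_{xy}$, and the value $0$ at $w_e$ for every other loose edge $e$. These forms on $W$ are therefore linearly independent, and there are at most $\binom{s+2}{2}$ loose edges. At most $q\le s+1$ vertices have $N[x]=V(G)$. Thus $|X\setminus X_0|\le(s+2)(s+1)+s+1\le2(s+1)^2$.

(b) The family $\cK_x$ covers $N[x]$ and is not linked. By Lemma~\ref{lem:linked},
\[
 \dim W_x\ge|N(x)|-(|\cK_x|-1)=\df(\cK_x)\ge q.
\]

(c) Let $Y$ be the set of vertices of $X_0$ in one color class of a piece $T$. We show that $|Y|\le s+1$. First, $Y$ is independent in $G$. Otherwise $T$ plus one edge is not $q$-colorable, so $T$ spans $G$ and has $n-q+1$ cliques. By Lemma~\ref{lem:linked} it is then the only piece, and $X_0$ is empty.

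Let $x\in Y$. By (b) and \eqref{eq:constant}, some nonzero $b\in W_x$ vanishes on all neighbors of $x$ in $T$. Then $\beta(b)=0$, and $f_x=\sum_yb(y)w_{xy}$ lies in $W$ and is not identically zero on $N(x)$. If $b(y)\ne0$, then $xy\notin E(T)$, so (T2) gives $Y\subseteq C_{xy}$. A vertex $v\in Y\setminus\{x\}$ is not an end of $xy$, so it has no neighbor in $C_{xy}$. Hence $f_x$ vanishes on $N(v)$. The vectors $f_x$ with $x\in Y$ are thus linearly independent in $W$.
\end{proof}

A singular vertex may have very large degree, and we need to discard most of its neighbors. Let $x\in X$, let $xy$ be an edge of a piece $T$, and let $F$ be the tree from (T3) that contains $xy$. The \emph{branch} of $y$ is the vertex set of the component of $F-xy$ containing $y$. We call $y$ an \emph{active} neighbor of $x$ if this branch contains a singular vertex, and an \emph{idle} neighbor otherwise. This does not depend on $T$, since a singular $y$ is always active and a regular $y$ lies in only one piece. Let $a_{T,j}(x)$ be the number of active neighbors of $x$ in $T$ that have color $j$, and define
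\[
 \lambda_T(x)=1+\sum_j\bigl(a_{T,j}(x)-1\bigr)_+,\qquad
 \lambda(x)=\sum_{T\ni x}\lambda_T(x).
\]
Write $r_T$ for the number of singular vertices in $T$.

\begin{lemma}\label{lem:average}
We have $\sum_Tr_T\le q|X|$ and $\sum_{x\in X}\lambda(x)\le2q|X|$.
\end{lemma}

\begin{proof}
For a piece $T$, let $r_i$ be the number of its singular vertices of color $i$. Let $\varepsilon_T=\sum_i(r_i-1)_+$, and let $\mu_T$ be the number of colors with $r_i=0$. Then $r_T=q-\mu_T+\varepsilon_T$.

\textbf{A missing color forces a repeated one.}
We claim that $\mu_T\ge1$ implies $\varepsilon_T\ge1$. Suppose that $r_j=0$. Let $x$ be the last vertex added to $T$, or any vertex if $T$ has only one clique. It has degree $q-1$ in $T$, so it is singular and its color $i$ differs from $j$. Let $y$ be its unique neighbor of color $j$ in $T$. The graph $T-x$ is uniquely $q$-colorable up to renaming. So there is a $q$-coloring of $G-xy$ that agrees with the fixed coloring on $T-x$, and it gives $x$ the color $j$. If $r_i=1$, then all vertices of $T-x$ with color $i$ or $j$ are regular, and $y$ is the only one of them adjacent to $x$. Exchanging $i$ and $j$ on $T-x$ then gives a $q$-coloring of $G$, which is impossible. Hence $r_i\ge2$.

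\textbf{The number of pieces.}
Let $c$ be the number of pieces, and let $c_0$ be the number with $\mu_T=0$. Counting the vertices of all pieces gives $|\cK|+(q-1)c=n-|X|+\sum_Tr_T$, so
\begin{equation}\label{eq:count}
 \sum_Tr_T=(q-1)c+|X|-s.
\end{equation}
If two color classes of $T$ consist of regular vertices, the difference of their indicator vectors has sum zero on every member of $\cK$. This gives $\sum_T(\mu_T-1)_+$ linearly independent vectors in a space of dimension $n-|\cK|=s$. Substituting $r_T=q-\mu_T+\varepsilon_T$ in \eqref{eq:count}, we obtain
\[
 c_0+\sum_T\varepsilon_T=|X|-s+\sum_T(\mu_T-1)_+\le|X|.
\]
By the claim, the left side is at least $c$. Thus $c\le|X|$ and $\sum_T\varepsilon_T\le|X|$, and \eqref{eq:count} gives the first inequality.

\textbf{Active neighbors.}
Consider the tree on two colors $i,j$ of $T$, and let $F'$ be its smallest subtree containing its $r_i+r_j$ singular vertices. For singular $x$ of color $i$, the number $a_{T,j}(x)$ is the degree of $x$ in $F'$, and similarly with $i$ and $j$ exchanged. If $r_i+r_j\ge2$, then the sum of $\deg_{F'}(v)-2$ over all vertices of $F'$ is $-2$, and the regular vertices contribute nonnegative terms. So the sum of $\deg_{F'}(x)-1$ over the singular vertices is at most $r_i+r_j-2$. If $r_i+r_j\le1$, this pair of colors contributes nothing to the numbers $\lambda_T(x)$. Therefore
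\[
 \sum_{x\in X\cap V(T)}\lambda_T(x)\le r_T+\sum_{i<j}(r_i+r_j-2)_+
 \le r_T+(q-1)\varepsilon_T\le q(1+\varepsilon_T).
\]
Summing over all pieces gives the second inequality.
\end{proof}

Call two singular vertices \emph{separated} if no piece contains both. The last lemma is the key step. It uses a few vectors of $W$ to distinguish a vertex of $X_0$ from all vertices separated from it.

\begin{lemma}\label{lem:test}
Let $x\in X_0$ with $\lambda(x)\le2q$. There are an integer $h$ with $2\le h\le q$ and vectors $\rho,f_1,\dots,f_h\in W$ with the following properties.
\begin{enumerate}
\item $\rho(x)=h-1$, and the restrictions of $f_1,\dots,f_h$ to $N(x)$ are linearly independent.
\item If $v\in X$ is separated from $x$, then $\rho(v)\in\{0,1,\dots,5q-3\}$, and the restrictions of $f_1,\dots,f_h$ to $N(v)$ span a space of dimension at most $\rho(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
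Let $A$ be the set of active neighbors of $x$, and write $\lambda=\lambda(x)$. Since $x$ lies on no loose edge, every vertex of $N(x)\setminus A$ is idle.

\textbf{Choosing few active neighbors.}
We first show that
\begin{equation}\label{eq:dim}
 \dim W_x\ge|A|-\lambda+1.
\end{equation}
Require $b\in\QQ^A$ to be constant on each set $A\cap N_{T,j}(x)$. This takes at most $\sum_{T\ni x}(\lambda_T(x)-1)$ linear equations. An idle neighbor lies in exactly one set $N_{T,j}(x)$. Give it the common value of $b$ on $A\cap N_{T,j}(x)$, or the value $0$ if that set is empty. Now $b(Q\setminus\{x\})$ depends only on the piece to which $Q\in\cK_x$ belongs. To make it constant, we need one more equation for each piece through $x$ except one. In all we have used at most $\lambda-1$ equations, which proves \eqref{eq:dim}.

Since $N[x]\ne V(G)$, the graph $G[N[x]]$ is $q$-colorable. So $N(x)$ splits into independent sets $I_1,\dots,I_{q-1}$, each meeting every member of $\cK_x$ exactly once. Thus $\one_{I_i}\in W_x$. By \eqref{eq:constant}, the neighbors of $x$ in a piece $T$ that lie in $I_i$ form a single set $N_{T,j}(x)$. Hence $|A\cap I_i|\le\sum_{T\ni x}\lambda_T(x)=\lambda$.

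For $J\subseteq\{1,\dots,q-1\}$, put
\[
 I=\bigcup_{i\in J}I_i,\qquad Z=A\cap I,\qquad
 U=\{b\in W_x:\ b\text{ vanishes on }A\setminus Z\}.
\]
We choose a nonempty $J$ such that
\begin{equation}\label{eq:choice}
 \dim U\ge|J|+1\qquad\text{and}\qquad|Z|\le2\lambda+q-3\le5q-3.
\end{equation}
If $|A|-(q-1)<\lambda$, take $J=\{1,\dots,q-1\}$. Then $U=W_x$, and Lemma~\ref{lem:basic}(b) gives \eqref{eq:choice}. Otherwise, take $J$ minimal under inclusion with $|Z|-|J|\ge\lambda$. Removing one index lowers $|Z|-|J|$ by at most $\lambda-1$, so $|Z|-|J|\le2\lambda-2$. Also, \eqref{eq:dim} gives $\dim U\ge|Z|-\lambda+1\ge|J|+1$. So \eqref{eq:choice} holds in both cases.

\textbf{Extending without the idle neighbors.}
Let $y$ be an idle neighbor of $x$, with piece $T$ and branch $R$. Define $g_y$ to be $1$ on the vertices of $R$ with the color of $y$, to be $-1$ on the other vertices of $R$, and to be $0$ elsewhere. All vertices of $R$ are regular, so only cliques of $T$ meet $R$. By (T3), for $Q\in\cK$ we have $g_y(Q)=1$ if $x,y\in Q$, and $g_y(Q)=0$ otherwise. Moreover $R\cap N[x]=\{y\}$, because every edge from $x$ to $R$ belongs to the two-colored tree containing $xy$.

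For $b\in U$, define
\[
 E(b)=\sum_{y\in Z}b(y)\,w_{xy}+\sum_{y\in N(x)\setminus A}b(y)\,g_y-\beta(b)\one_{\{x\}}.
\]
By \eqref{eq:class}, the sum of $E(b)$ on every member of $\cK$ is $b(Z)$, so $E(b)\in W$. Also, $E(b)$ agrees with $b$ on $N(x)$ and has the value $b(Z)-\beta(b)$ at $x$.

Let $h=|J|+1$, choose linearly independent $b_1,\dots,b_h\in U$, and put $f_i=E(b_i)$. The vector $\one_I$ lies in $U$ and has $\beta(\one_I)=|J|$. Put
\[
 \rho=|Z|\,\one-E(\one_I).
\]
Then $\rho\in W$ and $\rho(x)=|J|$, so (a) holds.

\textbf{Separated vertices.}
Let $v\in X$ be separated from $x$. Then $v\notin N[x]$, because $x$ lies on no loose edge. Each $g_y$ is supported on regular vertices of a piece that does not contain $v$, so it vanishes on $N[v]$. Therefore $E(b)$ agrees on $N[v]$ with $\sum_{y\in Z}b(y)w_{xy}$. In particular,
\[
 \rho(v)=|\{y\in Z:v\notin C_{xy}\}|\le5q-3.
\]
If $v\in C_{xy}$, then $w_{xy}$ vanishes on $N(v)$, since $v$ is not an end of $xy$. So on $N(v)$ every $f_i$ is a linear combination of the $\rho(v)$ vectors $w_{xy}$ with $y\in Z$ and $v\notin C_{xy}$. This proves (b).
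\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We continue to write $q=k-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is the union of $H$ and some strips, as in the definition of $\core(G)$. Assign to each interior vertex of a strip the clique $Q_i$ in which it enters. Distinct vertices receive distinct cliques, so $t_q(G)\ge n-|V(H)|$. This proves the lower bound.

If $G$ has no $q$-clique, then $\core(G)\le n=s$. If $G\cong K_{k-3}\vee C_\ell$, take for $H$ the subgraph induced by $K_{k-3}$ and four consecutive vertices of the cycle. One strip covers the rest, so $\core(G)\le k+1\le(s+1)^{5k}$, as $s=k-3\ge1$. In all other cases Section~\ref{sec:prelim} applies. Put $\sigma=s+1$, so that $\sigma\ge q\ge3$.

\textbf{Counting singular vertices.}
Let $X_1=\{x\in X_0:\lambda(x)\le2q\}$. For each $x\in X_1$, fix $h_x$, $\rho^x$ and $f^x_1,\dots,f^x_{h_x}$ as in Lemma~\ref{lem:test}. A vertex of $X_1$ lies in at most $2q$ pieces. By Lemma~\ref{lem:basic}(c), it shares a piece with at most $2q^2\sigma$ vertices of $X_1$, itself included. Taking the most frequent value $h$ of $h_x$ and then choosing greedily, we find a set $Y\subseteq X_1$ of pairwise separated vertices, all with $h_x=h$, such that
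\[
 |X_1|\le2q^3\sigma|Y|.
\]

For each $v\in Y$, Lemma~\ref{lem:test}(a) gives neighbors $y^v_1,\dots,y^v_h$ of $v$ such that the matrix $(f^v_i(y^v_j))_{i,j}$ is nonsingular. For $x,v\in Y$, define
\[
 M(x,v)=\det\bigl(f^x_i(y^v_j)\bigr)_{1\le i,j\le h}\cdot\prod_{l=h}^{5q-3}\bigl(\rho^x(v)-l\bigr).
\]
Since $\rho^x(x)=h-1$, we have $M(x,x)\ne0$. For $v\ne x$, Lemma~\ref{lem:test}(b) shows that the determinant vanishes if $\rho^x(v)<h$, and that the product vanishes otherwise. Hence the matrix $M$ is diagonal and has rank $|Y|$.

Fix a basis $u_0=\one,u_1,\dots,u_s$ of $W$, and let $\nu=5q-2-h$ be the number of factors in the product. Fix $x$ and regard $M(x,v)$ as a function of $v$. By the Cauchy--Binet formula, the determinant is a linear combination of the $h\times h$ minors of the $\sigma\times h$ matrix $(u_i(y^v_j))_{i,j}$. The product is a polynomial of degree at most $\nu$ in $u_1(v),\dots,u_s(v)$. In both cases the coefficients depend only on $x$. So all rows of $M$ lie in a space of dimension at most $\binom{\sigma}{h}\binom{s+\nu}{\nu}$.

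In $\binom{s+\nu}{\nu}=\prod_{i=1}^\nu(s+i)/i$, every factor is at most $\sigma$, and those with $i\ge4$ are at most $\sigma/2$. Since $\nu\ge4q-2\ge10$, we get
\[
 |Y|\le2^{-7}\sigma^{5q-2},\qquad |X_1|\le2^{-6}\sigma^{5q+2}.
\]
By Lemma~\ref{lem:average}, at least $|X|/(2q+1)$ vertices of $X$ have $\lambda(x)\le2q$. Each of them lies in $X_1$ or in $X\setminus X_0$. So Lemma~\ref{lem:basic}(a) gives
\begin{equation}\label{eq:singular}
 |X|\le(2q+1)\bigl(2^{-6}\sigma^{5q+2}+2\sigma^2\bigr)\le\tfrac13\sigma^{5q+3}.
\end{equation}

\textbf{Cutting the pieces into strips.}
For each piece $T$ and each singular vertex of $T$, mark one clique of $T$ containing that vertex. If $\tau_T$ has only one node, that node is marked. Otherwise, by (T1), every leaf of $\tau_T$ contains a vertex lying in no other clique of $T$. This vertex is singular, so the leaf is marked. Mark also all nodes of degree at least $3$ in $\tau_T$. At most $2r_T$ nodes are now marked. They cut $\tau_T$ into at most $2r_T$ paths, each with marked ends and with unmarked inner nodes of degree $2$.

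Let $H$ be the subgraph of $G$ induced by $X$ and all marked cliques. Consider one of the paths. By (T1), each step along it brings in a vertex that has not yet appeared on it. Suppose that a vertex $v$ lies in a clique of the path but in neither end. By (T1), all cliques of $T$ containing $v$ are inner nodes of this path, and so are unmarked. Hence $v$ is regular, $v\notin V(H)$, and all edges at $v$ lie in cliques of this path. As $v$ has degree at least $q$, it lies in at least two of them. So the path defines a strip whose interior vertices lie neither in $H$ nor in another of the strips.

Every vertex outside $H$ is regular and lies only in unmarked cliques, so it is interior to one of these strips. Thus $G$ is the union of $H$ and the strips. By Lemma~\ref{lem:average}, there are at most $2q|X|$ strips and at most $2q|X|$ marked cliques. Now \eqref{eq:singular} gives
\[
 \core(G)\le(2q^2+1)|X|\le\sigma^{5q+5}=(s+1)^{5k}.\qedhere
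\]
\end{proof}

The two constructions below use a standard fact. Suppose that one color is forbidden at each vertex of an odd cycle, with three colors available, or at each vertex of $K_q$, with $q$ colors available. Then a coloring exists if and only if the forbidden colors are not all the same. The first construction is in the spirit of the theorem of Greenwell and Lov\'asz~\cite{GreenwellLovasz} on subgraphs of critical graphs. The second modifies Toft's dense $4$-critical graph~\cite{Toft1970}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
\textbf{Part (a).}
Prolong $P$ by $q$ steps at each end to a strip $P'$ whose ends are disjoint from $P$. To do so, replace the vertices of each end one at a time, starting with a vertex that also belongs to the neighboring clique of $P$. Let $\psi$ be the $q$-coloring of $P'$, which is unique up to renaming. Let $a_i$ and $b_i$ be the vertices of color $i$ in the first and last end of $P'$, respectively.

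For $1\le i<q$, add a vertex $z_i$ adjacent to $a_i$ and to all $b_j$ with $j\notin\{i,q\}$. Add a clique $\{c_1,\dots,c_q\}$, the edges $c_iz_i$ for $i<q$, and the edge $c_qa_q$. Call the resulting graph $G^*$. It has $4q-1$ vertices outside $P$.

Suppose that each $a_i$ has color $i$ and each $b_i$ has color $\theta(i)$, where $\theta$ is a permutation. Every $z_i$ has an available color. So the coloring extends to the added vertices unless every $z_i$ is forced to have color $q$. This happens exactly when $\theta$ preserves $\{1,\dots,q-1\}\setminus\{i\}$ for every $i<q$. As $q\ge3$, this means that $\theta$ is the identity. In particular, $G^*$ is not $q$-colorable.

Let $xy$ be an edge of $P$, where $x$ enters $P'$ before $y$. We give a $q$-coloring of $P'-xy$ for which $\theta$ is a transposition. If $x$ leaves before $y$, exchange the colors $\psi(x)$ and $\psi(y)$ on $y$ and on all vertices that enter after $y$. If $y$ leaves before $x$, let $z$ be the vertex entering immediately after $y$. By the definition of a strip, $x,y,z$ lie in a common clique. Give $y$ the color $\psi(x)$, and exchange the colors $\psi(y)$ and $\psi(z)$ on all vertices that enter after $y$. In both cases, the cliques before those containing $xy$ keep their colors, and the later cliques have two colors exchanged. In the cliques containing $xy$, this is the only monochromatic edge.

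Hence $G^*-e$ is $q$-colorable for every $e\in E(P)$. Every $k$-critical subgraph $G$ of $G^*$ therefore contains $P$, and it has the required properties.

\textbf{Part (b).}
Take two disjoint cycles $a_1\dots a_m$ and $d_1\dots d_m$, and new vertices $c_1,\dots,c_m$ with $c_j$ adjacent to $d_j$. For $1\le i\le m$, add a fan $F_i$ consisting of a path
\[
 b_{i,0}\,u_{i,1}\,b_{i,1}\,\dots\,u_{i,m}\,b_{i,m}
\]
and a vertex $h_i$ adjacent to the whole path. Add the edges $a_ib_{i,0}$ and $b_{i,j}c_j$ for $1\le i,j\le m$. The resulting graph $G^*$ has $2m^2+5m$ vertices, and the fans contain $2m^2$ triangles.

In a $3$-coloring, $b_{i,0},\dots,b_{i,m}$ would share a color for each $i$. The odd cycles force at least two colors on the vertices $b_{i,0}$ and at least two on the vertices $c_j$, and these two sets of colors are disjoint. So $G^*$ is not $3$-colorable.

Now let $e$ be an edge of $F_i$ or an edge $b_{i,j}c_j$. We show that $G^*-e$ is $3$-colorable. The index $j\ge1$ is specified in each case below. Color $c_j$ with $3$ and every other $c_l$ with $2$. Color each other fan so that its $b$-vertices have color $1$. Color $F_i$ as follows.
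\begin{itemize}[itemsep=0.15em,topsep=0.25em]
\item If $e=b_{i,j}c_j$, give $h_i$ color $2$, all $b_{i,l}$ color $3$, and all $u_{i,l}$ color $1$.
\item If $e=h_ib_{i,j}$ with $j\ge1$, do the same, except that $b_{i,j}$ gets color $2$.
\item If $e=h_ib_{i,0}$, take $j=1$. Give $h_i$ and $b_{i,0}$ color $2$, the other $b_{i,l}$ color $1$, and all $u_{i,l}$ color $3$.
\item If $e$ is incident with $u_{i,j}$, give $h_i$ color $2$. Before $u_{i,j}$ on the path, give the $b$-vertices color $3$ and the $u$-vertices color $1$. After it, use these two colors the other way round. The vertex $u_{i,j}$ has degree $2$ in $G^*-e$ and can be colored last.
\end{itemize}
In every case $b_{i,0}$ does not have color $1$, so the coloring extends to both cycles.

Let $G'$ be a $4$-critical subgraph of $G^*$. It contains all the fans and all the edges $b_{i,j}c_j$. The graph $G=K_{k-4}\vee G'$ is $k$-critical, has at most $2m^2+5m+k-4$ vertices, and has at least $2m^2$ cliques of size $k-1$. The edge $b_{i,j}c_j$ lies in no triangle of $G'$, and hence in no $(k-1)$-clique of $G$. So none of the $m^2$ vertices $b_{i,j}$ with $j\ge1$ is an interior vertex in any representation of $G$ by a graph $H$ and strips. Thus $\core(G)\ge m^2$.
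\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Let $p=(s+1)^{5k}$, and write $G$ as the union of $H$ and strips as in Theorem~\ref{thm:main}. A strip with $m$ steps has at least $m-q$ interior vertices and adds at most $(q-1)m$ edges to $H$. Each interior vertex has $q-1$ edges to earlier vertices of its strip. Therefore
\[
 (q-1)(n-p)\le|E(G)|\le\binom p2+(q-1)(n+qp).
\]
Since $s\ge1$, we have $p\ge2q^2$, and so $\bigl||E(G)|-(k-2)n\bigr|\le p^2$. If the minimum degree is at least $2k-3$, then $|E(G)|-(k-2)n\ge n/2$. Hence $(s+1)^{10k}\ge n/2$, which gives the stated bound.

For the last statement, apply Theorem~\ref{thm:examples}(a) to the $(k-2)$th power $P$ of a long path. The interior vertices of $P$ have degree $2k-4$, and there are at most $6k$ other vertices. Simonovits~\cite{Simonovits} and Toft~\cite{Toft1972} constructed $4$-critical graphs of arbitrarily large minimum degree. Joining one of them with $K_{k-4}$ gives a $k$-critical graph $R$, depending only on $k$, of minimum degree at least $2k$.

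At each vertex $x$ of degree less than $2k-4$, apply Haj\'os' construction~\cite{Hajos} with a new copy of $R$. That is, delete an edge $xy$ and an edge $x'y'$ of $R$, identify $x$ with $x'$, and add the edge $yy'$. This operation is well known to preserve $k$-criticality. It raises the degree of $x$ to at least $2k$ and changes no other degree. It also adds fewer than $|V(R)|$ vertices and destroys fewer than $k$ of the $(k-1)$-cliques of $P$. After at most $6k$ such operations we have a $k$-critical graph of minimum degree $2k-4$ with $n-O_k(1)$ cliques of size $k-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbbottZhou}
H.~L. Abbott and B.~Zhou, On a conjecture of Gallai concerning complete subgraphs of $k$-critical graphs, \emph{Discrete Math.} 100 (1992), 223--228.

\bibitem{FranklWilson}
P.~Frankl and R.~M. Wilson, Intersection theorems with geometric consequences, \emph{Combinatorica} 1 (1981), 357--368.

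\bibitem{GaoMa}
J.~Gao and J.~Ma, Tight bounds towards a conjecture of Gallai, \emph{Combinatorica} 43 (2023); arXiv:2205.14556.

\bibitem{GreenwellLovasz}
D.~Greenwell and L.~Lov\'asz, Applications of product colouring, \emph{Acta Math. Acad. Sci. Hungar.} 25 (1974), 335--340.

\bibitem{Hajos}
G.~Haj\'os, \"Uber eine Konstruktion nicht $n$-f\"arbbarer Graphen, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 10 (1961), 116--117.

\bibitem{JensenToft}
T.~R. Jensen and B.~Toft, \emph{Graph Coloring Problems}, Wiley, 1995.

\bibitem{KezdySnevily}
A.~E. K\'ezdy and H.~S. Snevily, On extensions of a conjecture of Gallai, \emph{J. Combin. Theory Ser. B} 70 (1997), 317--324.

\bibitem{Koester}
G.~Koester, On $4$-critical planar graphs with high edge density, \emph{Discrete Math.} 98 (1991), 147--151.

\bibitem{Simonovits}
M.~Simonovits, On colour-critical graphs, \emph{Studia Sci. Math. Hungar.} 7 (1972), 67--81.

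\bibitem{Stiebitz}
M.~Stiebitz, Subgraphs of colour-critical graphs, \emph{Combinatorica} 7 (1987), 303--312.

\bibitem{Su}
X.-Y. Su, On complete subgraphs of color-critical graphs, \emph{Discrete Math.} 143 (1995), 243--249.

\bibitem{Toft1970}
B.~Toft, On the maximal number of edges of critical $k$-chromatic graphs, \emph{Studia Sci. Math. Hungar.} 5 (1970), 461--470.

\bibitem{Toft1972}
B.~Toft, Two theorems on critical $4$-chromatic graphs, \emph{Studia Sci. Math. Hungar.} 7 (1972), 83--89.

\bibitem{Wang}
H.~Wang, Equality in the clique bound for critical graphs, arXiv:2611.26330 (2026).

\bibitem{Zhou}
G.~Zhou, Triangles and colorings of odd-order $4$-critical planar graphs, arXiv:2612.03579 (2026).

\end{thebibliography}

\end{document}
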